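\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\title{The Cubic Isentropes in Which\\ Hyperbolic Maps Are Dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ``isentrope'' is a level set of topological entropy in a space of maps. Kozlovski conjectured that, for real polynomials of degree $d>2$ with real critical points, hyperbolic maps are never dense in an isentrope of entropy $h\in(0,\log d)$. By passing from a cubic, through its critical itineraries, to a map of constant slope, we (1) disprove this conjecture and (2) find every counterexample among cubics with positive leading coefficient. Density holds there exactly when $e^h$ is a root of $x^n=2(x^{n-1}+\dots+x+1)$ for some $n\ge1$.
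\end{abstract}

\section{Introduction}

Real polynomials on an interval are the standard setting in which to study how topological entropy depends on parameters. The level sets of entropy are called isentropes. When all critical points are real, isentropes are connected; see Milnor and Thurston \cite{MT} for degree two, Milnor and Tresser \cite{MTr} for degree three, and Bruin and van Strien \cite{BvS} in general. Kozlovski, Shen and van Strien \cite{KSS2} showed that every real polynomial can be approximated by hyperbolic ones. Thurston asked whether, for a dense set of entropy values, this approximation can be carried out inside the isentrope (see \cite[Question 1]{K}). Kozlovski \cite{K} conjectured that in degree $d>2$ there is not even one entropy value in $(0,\log d)$ for which it can.

This paper concerns that conjecture in degree three. For a sign $\theta=\pm1$, let $\cP^\theta$ be the compact set of real cubic polynomials $f$ such that
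\begin{enumerate}
\item $f$ maps $[-1,1]$ into itself, with $f(1)=\theta$ and $f(-1)=-\theta$, and
\item the critical points $c_1\le c_2$ of $f$ are real and lie in $[-1,1]$.
\end{enumerate}
The leading coefficient has sign $\theta$. Call $f$ {\bf hyperbolic} if both critical orbits converge to cycles whose multipliers have modulus less than $1$. The {\bf isentrope} $\cI^\theta(s)$ consists of the maps in $\cP^\theta$ of entropy $\log s$.

Let $s_n$ be the positive solution of
\begin{equation}\label{eqSn}
x^n=2\,(x^{n-1}+\dots+x+1).
\end{equation}
Thus $s_1=2$, $s_2=1+\sqrt3$, and $s_n$ increases to $3$. Theorem~\ref{thmDense} states that hyperbolic maps are dense in $\cI^+(s_n)$ for every $n$, and in $\cI^-(s_n)$ for every even $n$. So the conjecture fails for infinitely many entropies, whether the two signs are taken separately or together. Theorem~\ref{thmMain} states that, for $1<s\le3$,
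\[
\text{hyperbolic maps are dense in }\cI^+(s)\quad\Longleftrightarrow\quad s\in\{s_1,s_2,s_3,\dots\}.
\]
We do not obtain the complete list for $\cP^-$, and we do not treat higher degrees.

The method resembles one that Barnsley, Harding and Vince \cite{BHV} applied to maps with one discontinuity. A map of constant slope is viewed as an iterated function system. Its coding map is a power series in the contraction ratio, so the parameters of the constant slope model can be read off from the critical itineraries, and the same itineraries can be evaluated at other ratios. In \cite{BHV} the ratio moves along the real line. Here we replace the slope by its Galois conjugates, as Thurston does in \cite{Th}, and we also reduce it modulo primes.

The closest earlier work is \cite{K}. There Kozlovski found a combinatorial obstruction to approximation within an isentrope, and used it to reduce his conjecture to a question in number theory. Proposition~\ref{propObs} is the case of his obstruction that we need. He also found cubic isentropes containing infinitely many combinatorial types of hyperbolic map. What is added here is a proof of density at the slopes $s_n$, and an obstruction at every other slope. At the slopes $s_n$ the two critical orbits of the model merge for all values of the parameter. This is an analogue of the matching found by Bruin, Carminati and Kalle \cite{BCK} for $x\mapsto\beta x+\alpha \pmod 1$ with $\beta$ a multinacci number.

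The paper is arranged as follows. Uniform maps and their addresses are introduced in Section~\ref{secUniform}. Section~\ref{secModel} relates them to cubics and lists the known theorems that we use. Density at the slopes $s_n$ is proved in Section~\ref{secMatch}. Slopes less than two are excluded in Section~\ref{secSmall}. The remaining slopes are treated by three lemmas in Section~\ref{secMain}, which ends with Theorem~\ref{thmMain}.

\section{A Uniform Map and its Addresses}\label{secUniform}

Throughout, $1<s\le3$ and $\theta=\pm1$.

\begin{definition}
The {\bf uniform map} with slope $s$ and parameter $\tau$ is
\[
F_\tau(x)=\tau+\theta s\,Z(x),\qquad
Z(x)=\begin{cases} x&\text{if } x\in L:=(-\infty,0],\\ -x&\text{if } x\in M:=[0,1],\\ x-2&\text{if } x\in R:=[1,\infty).\end{cases}
\]
The intervals $L,M,R$ are its {\bf laps}, the points $0$ and $1$ its {\bf turning points}, and $\tau$ and $\tau-\theta s$ its {\bf critical values}.
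\end{definition}

We write $F$ for $F_\tau$ when the parameter is understood. The {\bf branch} of $F$ on a lap $W$ is the affine map $x\mapsto\epsilon_Wsx+a_W$, where
\[
\epsilon_L=\epsilon_R=\theta,\quad \epsilon_M=-\theta,\qquad a_L=a_M=\tau,\quad a_R=\tau-2\theta s .
\]
The inverses of the three branches form a contractive iterated function system on $\R$.

\begin{definition}
An {\bf address} of $x$ is a string $\omega_1\omega_2\cdots$ of laps with $F^{i-1}(x)\in\omega_i$ for all $i$. An address of a critical value is a {\bf critical itinerary}.
\end{definition}

Given an address $\omega$ of $x$, put $\eta_0=1$ and $\eta_i=\epsilon_{\omega_1}\cdots\epsilon_{\omega_i}$. By induction,
\begin{equation}\label{eqIter}
F^m(x)=\eta_ms^m\Big(x+\sum_{i=1}^m\eta_i\,a_{\omega_i}s^{-i}\Big).
\end{equation}
If the orbit of $x$ is bounded, then $x$ is recovered from $\omega$ by the {\bf coding map}
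\[
x=\pi_\tau(\omega):=-\sum_{i=1}^\infty\eta_i\,a_{\omega_i}s^{-i}.
\]
If $x$ is a critical value and $\omega$ is held fixed, then the right side of \eqref{eqIter} is an affine function of $\tau$ with slope $\eta_ms^mJ_m$, where $J_m=\sum_{i=0}^m\eta_is^{-i}$. Summing a geometric series gives
\begin{equation}\label{eqJ}
J_m\ge\frac{s-2}{s-1}>0\ \text{ if } s>2,\qquad\quad J_m\ge1\ \text{ if } s=2\text{ and }\eta_1=1.
\end{equation}

\begin{lemma}\label{lemDetermine}
Assume that $s>2$, or that $s=2$ and $\theta=1$. If $F_\tau$ and $F_{\tau'}$ have bounded critical orbits and share a critical itinerary for each of the two turning points, then $\tau=\tau'$.
\end{lemma}

\begin{proof}
The critical values differ by $s>1$, so one of the two shared itineraries, say $\omega$, does not begin with $M$. Equating its critical value to $\pi_\tau(\omega)$ gives a linear equation satisfied by both parameters. The coefficient of the parameter is $\lim J_m$, which is positive by \eqref{eqJ}.
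\end{proof}

Put $t=\tau-(1+\theta s)/2$, so that the critical values are $\frac12+t\pm\frac s2$, and let
\[
p_\pm=\frac12+\frac{t}{1-\theta s}\pm\frac{s}{s-1}.
\]
The branches on $L$ and $R$, applied to $p_-$ and $p_+$ respectively, fix these points if $\theta=1$ and exchange them if $\theta=-1$. This property determines $p_\pm$. Both critical values lie in $[p_-,p_+]$ exactly when
\begin{equation}\label{eqRange}
|t|\le\frac{(s-\theta)(3-s)}{2(s-1)}.
\end{equation}
Let $\Delta$ be this interval of parameters $\tau$. For $\theta=1$ it is $[s-1,2]$. If $\tau\in\Delta$, then $p_-<0<1<p_+$ and $F$ maps $[p_-,p_+]$ into itself. A critical value equals $p_-$ or $p_+$ exactly when $\tau$ is an endpoint of $\Delta$.

\section{The Uniform Model of a Cubic}\label{secModel}

The laps of $f\in\cP^\theta$ are $[-1,c_1]$, $[c_1,c_2]$ and $[c_2,1]$. We label them $L,M,R$ and define addresses as before.

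\begin{definition}
A uniform map $F_\tau$ of slope $s$ is a {\bf model} of $f\in\cI^\theta(s)$ if there is a continuous nondecreasing $\phi:[-1,1]\to\R$ with
\[
\phi\circ f=F_\tau\circ\phi,\qquad\phi(c_1)=0,\qquad\phi(c_2)=1.
\]
\end{definition}

In this case $\phi(\pm1)=p_\pm$, so $\tau\in\Delta$. Every address $\omega$ of $x$ is an address of $\phi(x)$, so $\phi(x)=\pi_\tau(\omega)$. Thus $\phi$ plays the role of the fractal transformation in \cite{BHV}.

The next theorem collects the published results on which we rely. A cycle is called repelling if its multiplier has modulus greater than $1$.

\begin{theorem}\label{thmKnown}\
\begin{enumerate}
\item Every $f\in\cI^\theta(s)$ has a model. Entropy is continuous on $\cP^\theta$.
\item Let $f\in\cP^\theta$. A real cycle of $f$ that is not repelling attracts from at least one side, and its immediate basin contains a critical point. An interval whose iterates are pairwise disjoint is attracted to a cycle.
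\item If $\tau$ is interior to $\Delta$, then $F_\tau$ is a model of some $f\in\cI^\theta(s)$ such that $f^m(c_i)=c_j$ exactly when $F_\tau^m(\phi(c_i))=\phi(c_j)$.
\item Hyperbolic maps are dense in the interior of $\cP^\theta$.
\item Let two maps in $\cP^\theta$ each have distinct critical points and only repelling real cycles. If they are conjugate by an increasing homeomorphism of $[-1,1]$, then they are equal.
\end{enumerate}
\end{theorem}

Statement 1 is the semiconjugacy theorem of Parry \cite{P} and of Milnor and Thurston \cite{MT}. The semiconjugacy cannot identify $c_1$ with $c_2$, because an affine map of slope $\pm s$ preserves no nondegenerate compact interval. For continuity of entropy see \cite[\S4]{MTr}. Statement 2 combines Singer's theorem, which applies since $f$ has negative Schwarzian derivative, with the absence of wandering intervals \cite[\S II.6 and Chapter IV]{dMvS}.

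Statement 3 is the fullness of the cubic family \cite[\S II.4]{dMvS}; see also \cite[\S\S5--6]{K}. Fullness is applied to $F_\tau$ after the grand orbit of each periodic turning point has been blown up into an attracting basin. It gives a cubic with the same kneading data as $F_\tau$, and hence with the same entropy and the same ordering of precritical points. The precritical points of $F_\tau$ are dense in $[p_-,p_+]$, so this ordering defines $\phi$.

Statement 4 is proved in \cite{KSS2}. Statement 5 is the rigidity theorem of \cite{KSS1} together with the absence of invariant line fields \cite{S}; see also \cite[\S3]{BvS}.

\begin{lemma}\label{lemBasin}
Let $F$ be a model of $f$.
\begin{enumerate}
\item If the orbit of $x$ converges to a cycle $O$, then the orbit of $\phi(x)$ lands on $\phi(O)$. The map $\phi$ is constant on every interval of such points $x$.
\item If the cycle $O$ is not repelling, then $\phi(O)$ contains a turning point.
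\item If $f$ is hyperbolic, then the orbit of each turning point of $F$ contains a periodic turning point, and $s$ is an algebraic integer.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $q$ we have $|F(y)-F(q)|=s|y-q|$ when $y$ is near $q$. Hence an orbit of $F$ that converges to a cycle lands on it. Only countably many points do so, and $\phi$ is continuous. This proves statement 1. Statement 2 follows by Theorem~\ref{thmKnown}(2), and the two together give the first part of statement 3. The turning points then have finite orbits, which cut $[p_-,p_+]$ into a Markov partition. The lengths of its intervals form an eigenvector, with eigenvalue $s$, of an integer matrix.
\end{proof}

\begin{definition}\label{defObs}
An interior point $\tau$ of $\Delta$ is {\bf obstructed} if
\begin{enumerate}
\item $0$ is periodic for $F_\tau$, say of period $n$, and its orbit avoids $1$;
\item $\frac{d}{d\tau}F_\tau^n(0)\ne0$; and
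\item $F_\tau^i(1)\notin\{0,1\}$ for all $i\ge1$.
\end{enumerate}
\end{definition}

By \eqref{eqJ}, condition 2 follows from condition 1 when $s>2$.

\begin{prop}[{cf.\ \cite[\S9]{K}}]\label{propObs}
If there is an obstructed parameter, then hyperbolic maps are not dense in $\cI^\theta(s)$.
\end{prop}

\begin{proof}
Let $\tau$ be obstructed and let $f$ be given by Theorem~\ref{thmKnown}(3). Then $c_1$ lies on a superattracting cycle of period $n$ that avoids $c_2$. Let $g\in\cI^\theta(s)$ be close to $f$, with model $F_{\tau'}$ and first critical point $c$. The points $c$ and $g^n(c)$ lie in one interval of an attracting basin, and the intermediate iterates lie in the same laps as for $f$. By Lemma~\ref{lemBasin}(1), $F_{\tau'}^n(0)=0$ along the same branches as for $F_\tau$. This is a linear equation in the parameter, and it is nontrivial by condition 2. So $\tau'=\tau$. By condition 3 and Lemma~\ref{lemBasin}(3), $g$ is not hyperbolic.
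\end{proof}

\section{Matching and Density}\label{secMatch}

Throughout this section $s=s_n$ and $\theta^n=1$. Equation \eqref{eqSn} gives $(3-s)(s^n-1)=s-1$, so \eqref{eqRange} becomes
\begin{equation}\label{eqRangeN}
|t|\le\frac{s-\theta}{2(s^n-1)}.
\end{equation}

\begin{lemma}\label{lemMatch}
For every $\tau\in\Delta$ we have $F^{n+1}(0)=F^{n+1}(1)$. If $\tau$ is interior to $\Delta$, then $F^m(0)$ and $F^m(1)$ lie outside $M$ for $1\le m\le n$.
\end{lemma}

\begin{proof}
Let $y_m=1+s^{-1}+\dots+s^{m-n}$ for $1\le m\le n$, and let $y_{n+1}=0$. Then $y_1=s/2$ by \eqref{eqSn}, and $y_{m+1}=s(y_m-1)$. Let
\[
t_m=t\,\frac{1-(\theta s)^m}{1-\theta s},\qquad\text{so that}\qquad t_1=t,\quad t_{m+1}=t+\theta s\,t_m.
\]
Since $\theta^n=1$ and $s\ge2$, we have $|1-(\theta s)^m|\le s^n-1$ for $1\le m\le n$. By \eqref{eqRangeN}, $|t_m|\le\frac12$ for these $m$, with strict inequality in the interior of $\Delta$.

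We claim that $\{F^m(0),F^m(1)\}=\{\frac12+t_m\pm y_m\}$ for $1\le m\le n+1$. This holds for $m=1$. Suppose that it holds for some $m\le n$. Since $y_m\ge1$, the larger point lies in $R$ and the smaller in $L$. Their images are therefore $\frac12+t_{m+1}\pm\theta s(y_m-1)$. This proves the claim, and both statements follow.
\end{proof}

\begin{lemma}\label{lemPeriodic}
The parameters for which $F_\tau$ has a periodic turning point are dense in $\Delta$.
\end{lemma}

\begin{proof}
Suppose that $F_\tau^m(0)\notin\{0,1\}$ for all $m\ge1$ and all $\tau$ in an open subinterval of $\Delta$. Then $F_\tau^m(0)$ is affine in $\tau$ on that subinterval. By \eqref{eqJ} its slope is unbounded as $m\to\infty$; for $s=2$ this uses $F_\tau(0)\notin M$. That is impossible, because the orbits are uniformly bounded. So $F_\tau^m(0)\in\{0,1\}$ for some $\tau$ in the subinterval and some $m\ge1$. By Lemma~\ref{lemMatch}, $m>n$ and $F_\tau^m(0)=F_\tau^m(1)$. Hence $0$ or $1$ is periodic.
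\end{proof}

To perturb a cubic we need a transversality statement. Its proof is the contraction argument for quadratic differentials that goes back to Thurston, in the form developed by Epstein \cite{E} and Levin \cite{L}.

\begin{lemma}\label{lemTrans}
Let $f\in\cP^\theta$ have distinct critical points. Let $\ell(v)=\sum_xb_xv(x)$ be a finite sum over distinct real points, with real coefficients not all zero. If $\ell(w\circ f-f'w)=0$ for every polynomial $w$, then $\ell(v)\neq0$ for some real polynomial $v$ of degree at most one.
\end{lemma}

\begin{proof}
Suppose not, and let $Q(z)=\sum_xb_xf'(x)/(z-x)$. For a critical point $c$, the choice $v(x)=f'(x)/(x-c)$ gives $Q(c)=b_cf''(c)$. For generic $z$, the residues of $Q(y)/\big(f'(y)(f(y)-z)\big)$, as a function of $y$, sum to zero. This gives the first equality in
\[
\sum_{f(y)=z}\frac{Q(y)}{f'(y)^2}=\sum_x\frac{b_x}{z-f(x)}=Q(z).
\]
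The second is the hypothesis, applied to a polynomial $w$ that agrees with $1/(z-x)$ at the finitely many points involved. Integrating over a large disk $D$ gives $\int_D|Q|\le\int_{f^{-1}(D)}|Q|<\infty$. As $f^{-1}(D)$ is compactly contained in $D$, it follows that $Q=0$. So $b_x=0$ at every noncritical point, and $b_c=Q(c)/f''(c)=0$ at the critical points. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemWindow}
If $f\in\cI^\theta(s)$ has a model $F_\tau$ with a periodic turning point, then $f$ is a limit of hyperbolic maps in $\cI^\theta(s)$.
\end{lemma}

\proof
Let $u$ be the periodic turning point, $P$ its period, and $u'$ the other turning point. Let $c$ and $c'$ be the corresponding critical points of $f$, or of a nearby cubic. By Lemma~\ref{lemMatch} the orbit of $u'$ lands on the cycle of $u$. The point $u'$ is not on that cycle, because $F^{n+1}$ is injective there. Let $m$ be least with $F^m(u')=u$.

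Neither critical orbit of $F$ meets $p_\pm$, so the critical values of $f$ lie in $(-1,1)$. The periodic points $\pm1$ are repelling by Lemma~\ref{lemBasin}(2). Hence every real cubic near $f$ belongs to $\cP^\theta$ after an affine change of coordinate close to the identity.

Let $U=\phi^{-1}(u)$. This closed interval is not a point, since otherwise $c$ would be superattracting and $\phi$ would be constant near $c$. We have $f^P(U)\subset U$ and $f^m(c')\in U$, and $c$ is the only critical point of $f^P$ near $U$. The map $F^P$ sends both sides of $u$ to one side and multiplies the distance to $u$ by $s^P$. Therefore $f^P$ sends both endpoints of $U$ to one endpoint $q$, and it moves points just outside $U$ near $q$ away from $q$. In particular $c$ is interior to $U$, and $(f^P)'(q)\ge1$.

Call a cubic $g$ near $f$ {\it trapping} if there is an interval $U_g$ near $U$ such that
\begin{enumerate}
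\item $g^P$ sends both endpoints of $U_g$ to one of them, which is repelling, and
\item $g^P(c)$ and $g^m(c')$ are interior to $U_g$.
\end{enumerate}
This is an open condition. We claim that a trapping map has entropy $\log s$.

Let $X$ be the finite set consisting of $p_\pm$ and the orbits of $u$ and $u'$. Put $V_{p_\pm}=\{\pm1\}$. For any other $x\in X$, let $r\ge0$ be least with $F^r(x)=u$, and let $V_x$ be the set of points near $\phi^{-1}(x)$ that $g^r$ sends into $U_g$. Near $\phi^{-1}(x)$ the map $g^r$ is monotone, except that for $x=u'$ it has one turning point, with value interior to $U_g$. So the $V_x$ are disjoint intervals, ordered like $X$. They contain both critical points, and $g(V_x)\subset V_{F(x)}$. Thus $g$ is monotone on each gap between consecutive intervals $V_x$, and the gaps cover one another exactly as the components of $[p_-,p_+]\setminus X$ do under $F$. The orbits that stay in the gaps therefore carry entropy $\log s$. Every other orbit ends at $\pm1$ or in the cycle of $U_g$, which carries entropy at most $(\log2)/P\le\log s$. This proves the claim.

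By Theorem~\ref{thmKnown}(4), it remains to find trapping maps $g=f+\varepsilon v$ with $\varepsilon$ arbitrarily small.

Suppose first that $q$ is repelling. Then the endpoints of $U$ continue analytically in $\varepsilon$, and condition 1 holds. Condition 2 is in doubt only if $f^P(c)$ or $f^m(c')$ is an endpoint of $U$. For each such coincidence, differentiate at $\varepsilon=0$ the difference between the critical iterate and the continued endpoint. The result is a finite sum $\ell(v)=\sum b_xv(x)$. It vanishes for $v=w\circ f-f'w$, since $f+\varepsilon v$ then agrees to first order with the conjugate of $f$ by $\mathrm{id}+\varepsilon w$. The orbits of the endpoints of $U$ contain no critical point. So the coefficient of $\ell$ is nonzero at its own critical point and zero at the other. Lemma~\ref{lemTrans}, applied to linear combinations, shows that these one or two functionals are independent on polynomials of degree at most one. Hence some $v$ moves the critical iterates in question into the interior of $U_g$.

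Now suppose that $(f^P)'(q)=1$. Then $(f^P)''(q)\ne0$, since otherwise the negative Schwarzian derivative would make $q$ attract from both sides. So $q$ attracts from inside $U$. By Lemma~\ref{lemBasin}(1) and Theorem~\ref{thmKnown}(2), its immediate basin under $f^P$ is an open subinterval of $U$ that contains $c$. Hence $f^P(c)$ is interior to $U$.

The functional $\ell(v)=\frac{d}{d\varepsilon}(f+\varepsilon v)^P(q)\big|_{\varepsilon=0}$ has coefficient $1$ at $f^{P-1}(q)$, and $\ell(w\circ f-f'w)=w(q)-(f^P)'(q)w(q)=0$. By Lemma~\ref{lemTrans} we can choose $v$ with $\ell(v)\ne0$. For small $\varepsilon$ of the appropriate sign, $q$ then splits into two fixed points of $g^P$. The repelling one lies outside $U$, at a distance comparable to $|\varepsilon|^{1/2}$. The same is true of its preimage near the other endpoint of $U$. Let $U_g$ be the interval between these two points. The points $g^P(c)$ and $g^m(c')$ are within $O(|\varepsilon|)$ of $U$, so $g$ is trapping.
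\qed

\begin{theorem}\label{thmDense}
Hyperbolic maps are dense in $\cI^+(s_n)$ for every $n\ge1$, and in $\cI^-(s_n)$ for every even $n\ge2$.
\end{theorem}

\begin{proof}
Let $f\in\cI^\theta(s)$ have model $F_\tau$. By Lemma~\ref{lemWindow} we may assume that $F_\tau$ has no periodic turning point. Then all real cycles of $f$ are repelling, by Lemma~\ref{lemBasin}(2).

We claim that $\phi$ is injective. Suppose that $\phi^{-1}(x)$ is a nondegenerate interval. If $x$ has an infinite orbit, then the iterates of this interval are disjoint, and by Lemma~\ref{lemBasin}(1) it is not attracted to a cycle. This contradicts Theorem~\ref{thmKnown}(2). Otherwise some periodic point of $F_\tau$ has a nondegenerate fibre. An iterate of $f$ maps that fibre monotonically into itself, so it contains a periodic point that is not repelling. This is again a contradiction. Thus every map in $\cI^\theta(s)$ with model $F_\tau$ is conjugate to $F_\tau$ by an increasing homeomorphism. By Theorem~\ref{thmKnown}(5), $f$ is the only such map.

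By Lemma~\ref{lemPeriodic} there are interior parameters $\tau_k\to\tau$ with a periodic turning point. Choose $f_k\in\cI^\theta(s)$ with model $F_{\tau_k}$, and choose an address of each of its critical values. After passing to a subsequence, these addresses converge and $f_k\to f_\infty\in\cP^\theta$. By continuity of entropy $f_\infty\in\cI^\theta(s)$, so it has a model $F_{\tau'}$. The laps are closed, so the limiting addresses are critical itineraries of $F_\tau$ and of $f_\infty$, and hence also of $F_{\tau'}$. Lemma~\ref{lemDetermine} gives $\tau'=\tau$, and so $f_\infty=f$. Each $f_k$ is a limit of hyperbolic maps in $\cI^\theta(s)$ by Lemma~\ref{lemWindow}, and therefore so is $f$.
\end{proof}

\section{Slopes Less Than Two}\label{secSmall}

From now on $\theta=1$, so that $\Delta=[s-1,2]$. In this section $1<s<2$. Let $T(x)=1-s|x|$ be the tent map, and let $e=T^2(0)=1-s$. The interval $[e,1]$ is invariant under $T$. On $L\cup M$ we have $F_\tau(x)=\tau\,T(x/\tau)$.

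\begin{lemma}\label{lemTent1}
If $0$ is not periodic for $T$, then hyperbolic maps are not dense in $\cI^+(s)$.
\end{lemma}

\begin{proof}
Choose $s-1<\tau<b<1$, and let $f\in\cI^+(s)$ have model $F_\tau$. The map $F_\tau$ sends $[\tau-s,b]$ into its own interior. So $f$ sends $\phi^{-1}([\tau-s,b])$ into its own interior. This interval is a neighborhood of $c_1$ and lies to the left of $c_2$.

Let $g\in\cI^+(s)$ be near $f$, with model $F_{\tau'}$. The orbit of the first critical point of $g$ stays to the left of the second. Hence the orbit of $0$ under $F_{\tau'}$ stays in $L\cup M$. It is therefore a rescaled copy of the orbit of $0$ under $T$, with largest point $\tau'\le1$. Neither $0$ nor $\tau'$ is periodic, because $0$ is the only preimage of $1$ under $T$. So this orbit contains no periodic turning point, and $g$ is not hyperbolic by Lemma~\ref{lemBasin}(3).
\end{proof}

If $\sigma$ is a Galois conjugate of $s$, we write $x\mapsto x^\sigma$ for the embedding of $\Q(s)$ that sends $s$ to $\sigma$.

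\begin{lemma}\label{lemTent2}
If $0$ is periodic for $T$, then there is an obstructed parameter.
\end{lemma}

\proof
For small $\delta>0$ let $\rho(x)=\max\{x,\,2(e+\delta)-x\}$, and define
\[
G=\rho\circ T\qquad\text{and}\qquad H=T\circ\rho\qquad\text{on }[e,1].
\]
The turning points of $G$ are $0$ and $1-\delta/s$, and those of $H$ are $0$ and $e+\delta$. Say that $\delta$ is {\it good} for one of these maps if the three conditions of Definition~\ref{defObs} hold, with the nonzero turning point in place of $1$ and with $\delta$ in place of $\tau$. After rescaling, $G$ is a restriction of $F_\tau$ with $\tau=1/(1-\delta/s)$. So it suffices to find arbitrarily small $\delta$ that are good for $G$.

We make two reductions. First, a value that is good for $H$ is good for $G$. Indeed $G\circ\rho=\rho\circ H$, the map $\rho$ is the identity near $0$, and both $T$ and $G$ send $1-\delta/s$ to $e+\delta$.

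Second, suppose that $s<\sqrt2$, and let $\widetilde G$ be the map $G$ for slope $s^2$ and parameter $s^2\delta/|e|$. Direct calculation gives $H^2(ex)=e\,\widetilde G(x)$ for $x\in[1-s^2,1]$, and the turning points correspond. The intermediate points $H(ex)$ are positive, so they are not turning points of $H$. Hence good values for $\widetilde G$ give good values for $H$. The case $\delta=0$ shows that $0$ is periodic for the tent map of slope $s^2$. It is not periodic for slope $\sqrt2$. By repeated squaring, it therefore suffices to find arbitrarily small good values for $H$ when $\sqrt2<s<2$. In this range, as is well known, every subinterval of $[e,1]$ is mapped onto $[e,1]$ by some iterate of $T$.

Let $P$ be the period of $0$. The equation $T^P(0)=0$ is a polynomial equation for $s$ with coefficients $\pm1$. So $s$ is a unit of $\Z[s]$, and it has a conjugate $\sigma$ with $|\sigma|<1$. Choose $u_0>0$ so small that $T^P(e+u)=e+s^Pu$ for $0\le u\le u_0$, and that $T^j([e,e+u_0])$ avoids $e$ for $0<j<P$.

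For large $r$ there are $x,x'\in(e,e+u_0)$ with $T^r(x)=0=T^{r+1}(x')$. Then $x=\sum_{j=1}^r\pm s^{-j}$ and $x'=\sum_{j=1}^{r+1}\pm s^{-j}$, so $x'-x\notin2\Z[s]$. Hence one of these two points, which we now call $x$, satisfies $x-e\in\Z[s]\setminus2\Z[s]$. For large $N$ put
\[
\delta=\tfrac12\,s^{-NP}(x-e).
\]
The orbit of $0$ under $H$ begins $0,1,e$, and then follows the orbit of $\rho(e)=e+2\delta$ under $T$. That orbit reaches $x$ after $NP$ steps and later reaches $0$. For large $N$ it does so without entering $[e,e+\delta]$, since the orbit of $x$ can reach $e$ only by way of $0$. This gives condition 1. The derivative in condition 2 is $\pm2$ times a power of $s$.

It remains to show that $y_i=H^i(e+\delta)$ is not a turning point for any $i\ge1$. Since $2\delta\in\Z[s]$, we have $y_i\in\pm s^i\delta+\Z[s]$. Since $\delta\notin\Z[s]$, it follows that $y_i\ne0$.

Suppose that $y_m=e+\delta$ with $m\ge1$. Let $V$ be the set of times $0\le j<m$ with $y_j\in[e,e+\delta]$. Composing the branches of $H$ gives
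\begin{equation}\label{eqFold}
\delta=\delta\sum_{j\in V}\gamma_js^{m-j}+C(s),
\end{equation}
where $\gamma_j\in\{\pm1,\pm2\}$ and $C$ is an integer polynomial whose coefficients are bounded by an absolute constant. Fix $K$ with $2|\sigma|^K/(1-|\sigma|)<\frac12$. A point of $[e,e+\delta]$ is folded to $e+u$ with $\delta\le u\le2\delta$. If $\delta$ is small, its next $K$ iterates follow the cycle of $e$, and come near $e$ only at points $e+s^{iP}u>e+\delta$. So $m-j>K$ for all $j\in V$. The conjugate of \eqref{eqFold} now bounds $|\delta^\sigma|$ independently of $N$. But $|\delta^\sigma|=\frac12|\sigma|^{-NP}|(x-e)^\sigma|\to\infty$. Hence $\delta$ is good for all large $N$.
\qed

\section{The Classification of the Isentropes}\label{secMain}

In the three lemmas of this section $s$ is an algebraic integer with $2<s<3$. For $\tau\in\Delta$ the interval $[\tau-s,\tau]$ is invariant under $F_\tau$. Write $[j]=1+s+\dots+s^{j-1}$, with $[0]=0$, and for $m\ge2$ let
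\[
\tau_m=2-\frac{2}{[m]}=\frac{2s\,[m-1]}{[m]}.
\]
This parameter is interior to $\Delta$ exactly when
\begin{equation}\label{eqValid}
s^m(3-s)>s+1,
\end{equation}
which holds for all large $m$. The orbit of $0$ under $F_{\tau_m}$ is
\begin{equation}\label{eqCycle}
F_{\tau_m}^j(0)=2-\frac{2[j]}{[m]},\qquad 1\le j\le m.
\end{equation}
These points exceed $1$ for $j<m$. So $0$ has period $m$, and its orbit avoids $1$.

If $\p$ is a prime ideal of the ring of integers of $\Q(s)$, congruences are understood in the localization at $\p$. Suppose that $s$ is a unit and that $\p$ divides $2$. We will use the following observation twice.
\begin{equation}\label{eqParity}
\text{If $0$ has period $n$ and $[n]\notin\p$, then the orbit of $1$ avoids $0$.}
\end{equation}
Indeed, by \eqref{eqIter} the equation $F_\tau^n(0)=0$ has the form $A\tau=2B$, with $A,B\in\Z[s]$ and $A\equiv[n]\pmod2$. So $\tau\in\Q(s)$ and $\tau\equiv0\pmod\p$. Every branch then reduces to $x\mapsto sx$, and $F_\tau^i(1)\equiv s^i\not\equiv0\pmod\p$. Note also that $[n]$ and $[n+1]$ cannot both lie in $\p$, since their difference is a unit.

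\begin{lemma}\label{lemUnit1}
If $s$ is a unit with a conjugate on the unit circle, then there is an obstructed parameter.
\end{lemma}

\begin{proof}
The minimal polynomial of $s$ is reciprocal, so $\sigma=1/s<\frac12$ is a conjugate. For large $n$ define $\tau$ by
\[
2-(2-\tau)[n-1]=\tau/s .
\]
Then $\tau$ is slightly less than $2$. The orbit of $0$ spends $n-2$ steps in the interior of $R$, reaches $\tau/s\in(0,1)$, and returns to $0$. We take $n$ with $[n]\notin\p$. By \eqref{eqParity}, it suffices to show that $1$ is not periodic.

As $n\to\infty$, the conjugate $\tau^\sigma$ tends to $\tau_*=2\sigma^2/(2\sigma-1)<0$. The conjugates of the three branches tend to the contractions
\[
y\mapsto\tau_*+\sigma y,\qquad y\mapsto\tau_*-\sigma y,\qquad y\mapsto\tau_*+\sigma(y-2).
\]
Each of these maps $Y=[\tau_*/\sigma,\,0]$ into itself. The first two have images $[2\tau_*,\tau_*]$ and $[\tau_*,0]$, and the third fixes $\tau_*/\sigma$. So, for large $n$, the conjugate branches preserve the closed $\frac12$-neighborhood of $Y$, and the fixed point of any composition of them lies there. If $1$ were periodic, then $1=1^\sigma$ would be such a fixed point, which is impossible.
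\end{proof}

\begin{lemma}\label{lemUnit2}
If $s$ is a unit with no conjugate on the unit circle, then there is an obstructed parameter.
\end{lemma}

\proof
Assume that no parameter is obstructed. Fix a large $m$ with $[m]\notin\p$. By \eqref{eqParity}, the point $1$ is periodic for $F_{\tau_m}$, say of period $m'$, and its cycle avoids $0$. For $\tau=\tau_m+\varepsilon$, with $\varepsilon$ and $x$ small,
\begin{align}
F_\tau^m(x)&=[m]\,\varepsilon-\lambda|x|,\label{eqRet0}\\
F_\tau^{m'}(1+x)&=1\pm\big(\kappa\,\varepsilon+s^{m'}|x|\big).\label{eqRet1}
\end{align}
Here $\lambda=s^m$, and $\kappa=s^{m'-1}J_{m'-1}>0$ by \eqref{eqJ}. Thus for $\varepsilon>0$ the point $0$ still has preimages near itself, while $1$ has none. We construct parameters of this kind whose conjugates are also close to those of $\tau_m$.

An interval that does not contain $M$ in its interior is lengthened by $F_{\tau_m}$ by a factor of at least $s/2$. So some iterate $F_{\tau_m}^r$ changes sign at a point $\xi<0$, which we may take as close to $0$ as we like. A point whose orbit meets a turning point before time $r$ is a local extremum of $F_{\tau_m}^r$, so $\xi$ is not such a point. Hence there is an affine function $\xi(\varepsilon,y)$, with $\xi(0,0)=\xi$, such that $F_\tau^r(\xi(\varepsilon,y))=y$ for small $\varepsilon$ and $y$.

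Let $\varepsilon>0$. By \eqref{eqRet0}, as long as these iterates stay near $0$,
\[
F_\tau^{mK}(0)=-C_K\,\varepsilon,\qquad C_K=[m]\,(\lambda^{K-1}-\lambda^{K-2}-\dots-1),
\]
and $C_K$ increases to infinity. Also, the point $y_N=-[m]\,\varepsilon\,(\lambda^{-1}+\dots+\lambda^{-N})$ reaches $0$ after $mN$ steps. For large $K$ and any $N\ge1$, the linear equation $-C_K\varepsilon=\xi(\varepsilon,y_N)$ has a solution $\varepsilon\sim|\xi|/C_K$. For this parameter, $0$ has period $n=mK+r+mN$, and its orbit avoids $1$. Since $[n+m]-[n]=s^n[m]\notin\p$, we can choose $N\in\{K,K+1\}$ with $[n]\notin\p$. Let $\varepsilon_K>0$ be the resulting solution. By \eqref{eqParity} and our assumption, $1$ is periodic at the parameter $\tau_m+\varepsilon_K$.

Let $\sigma$ be a conjugate of $s$ with $|\sigma|<1$. By \eqref{eqIter} we have $y_N=F_\tau^{mK+r}(0)=A(s)\tau-2B(s)$, where $A$ and $B$ have coefficients in $\{0,\pm1\}$. The definition of $y_N$ then reads
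\[
s^{mN}\big(A(s)(\tau_m+\varepsilon_K)-2B(s)\big)+[mN]\,\varepsilon_K=0 .
\]
The numbers $A(\sigma)$ and $B(\sigma)$ are bounded, and $[mN]^\sigma\to1/(1-\sigma)$. Therefore $\varepsilon_K^\sigma\to0$.

At the parameter $\tau_m+\varepsilon_K$, let $1=z_0^K,z_1^K,z_2^K,\dots$ be the cycle of $1$ traversed backwards. The conjugates of these points form a cycle under contractions of ratio $|\sigma|$, so they are bounded uniformly in $K$. Pass to a subsequence along which, for each $i$, the branch taking $z_{i+1}^K$ to $z_i^K$ is eventually constant. Define $1=z_0,z_1,z_2,\dots$ by inverting the same branches at the parameter $\tau_m$. Then $z_i^K\to z_i$, so $F_{\tau_m}(z_{i+1})=z_i$. Also $(z_i^K)^\sigma\to z_i^\sigma$ whenever $|\sigma|<1$, so the numbers $z_i^\sigma$ are bounded for these $\sigma$. They are bounded for $|\sigma|>1$ as well, because the inverse branches are then contractions.

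Since $s$ is a unit, every $z_i$ lies in $[m]^{-1}\Z[s]$. Only finitely many elements of this module have all their conjugates below a given bound. A backward orbit that takes finitely many values lies on a cycle, and so $z_{m'}=1$. Thus $z_{m'}^K\to1$, while $F_\tau^{m'}(z_{m'}^K)=1$ for $\tau=\tau_m+\varepsilon_K$. This contradicts \eqref{eqRet1}, because $\varepsilon_K>0$.
\qed

\begin{lemma}\label{lemNonunit}
If $s$ is not a unit and no parameter is obstructed, then $s=s_k$ for some $k$.
\end{lemma}

\proof
Let $\p$ be a prime dividing $s$, with valuation $\ord$. Note that $[j]\equiv1\pmod\p$ for $j\ge1$. The proof has three steps.

\medskip\noindent{\it Step 1: the two critical orbits merge at a fixed time.}
Let $m$ satisfy \eqref{eqValid}, and put $z_i=F_{\tau_m}^i(1)$. Since $\tau_m\equiv0\pmod{2s}$, induction gives
\begin{equation}\label{eqCong}
z_i\equiv\pm s^i\pmod{2s}.
\end{equation}
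So $z_i\ne1$ for $i\ge1$. As $\tau_m$ is not obstructed, the orbit of $1$ enters the cycle \eqref{eqCycle}. Let $k$ be the last time at which $z_k$ is outside the cycle. We have $k\ge1$, because $z_1=\tau_m-s<0$.

Since $z_{k+1}$ is in the cycle, $Z(z_k)=-2[j]/[m]$ for some $0\le j<m$. If $j=0$, then $z_k\in\{0,2\}$, which is impossible because $z_k\neq0$ and $z_k\le\tau_m<2$. So $j\ge1$. The solution in $R$ belongs to the cycle, and hence $z_k=\pm2[j]/[m]\notin R$. Now \eqref{eqCong} gives $k\ord(s)=\ord(2)$. In particular, $k$ does not depend on $m$.

Let $\omega_i$ be the lap containing $z_i$, for $1\le i\le k$, with signs $\eta_i$ as in Section~\ref{secUniform}. Let $n_i=0$ if $\omega_i=R$, and $n_i=1$ otherwise; thus $n_k=1$. Define
\[
A(x)=\sum_{i=1}^k\eta_{i-1}x^{k-i},\qquad B(x)=\sum_{i=1}^k\eta_{i-1}n_i\,x^{k-i}.
\]
We have $Z(z_0)=-1$ and $\eta_iZ(z_i)=s\,\eta_{i-1}Z(z_{i-1})+\eta_{i-1}\big(2n_i-2/[m]\big)$. So the equation $Z(z_k)=-2[j]/[m]$ becomes
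\begin{equation}\label{eqMerge}
[m]\big(s^k-2B(s)\big)+2A(s)=2\eta_k[j],\qquad 1\le j<m.
\end{equation}

\medskip\noindent{\it Step 2: large $m$ gives the minimal polynomial.}
One word $w=w_1\cdots w_k$ occurs as $\omega_1\cdots\omega_k$ for infinitely many $m$. Suppose that $s^k-2B(s)\ne0$ for this word. By \eqref{eqMerge}, $[j]/[m]$ then has a nonzero limit along these $m$. So $m-j$ is eventually a constant $r\ge1$, and $s^k-2B(s)=2\eta_ks^{-r}$. Since $[m]=[r]+s^r[j]$, equation \eqref{eqMerge} gives $A(s)=-\eta_ks^{-r}[r]$. This has negative valuation, a contradiction.

Thus $s$ is a root of $x^k-2B(x)$. Since $n_k=1$, this polynomial is irreducible by Eisenstein's criterion. Equation \eqref{eqMerge} now says that $A(s)=\eta_k[j]$, and $j\le k$ because $|A(s)|\le[k]$. Both sides are polynomials in $s$ of degree less than $k$, so their coefficients agree. Hence $j=k$ and every $\eta_i$ equals $1$.

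So $w$ uses only the letters $L$ and $R$, and $w_k=L$. The minimal polynomial of $s$ is
\[
x^k-2N(x),\qquad N(x)=\sum_{i\,:\,w_i=L}x^{k-i}.
\]
Consequently
\begin{equation}\label{eqEven}
\text{an integer polynomial that vanishes at $s$ lies in the ideal $(2,x^k)$.}
\end{equation}
If $w$ has no letter $R$, then $s=s_k$, as required.

\medskip\noindent{\it Step 3: the choice $m=k$ excludes the letter $R$.}
Let $\zeta_i=F_2^i(1)$. Since $\tau_m\to2$, we have $\zeta_i\in w_i$ for $1\le i\le k$. Suppose that $w$ contains $R$, first at position $a<k$. At $\tau=2$ the branch on $L$ fixes $-2/(s-1)$, so
\[
1\le\zeta_a=\frac{s^a(3-s)-2}{s-1}.
\]
Hence $m=k$ satisfies \eqref{eqValid}. From now on $\omega$, $\eta_i$, $A$, $B$ and $j$ refer to $m=k$. Put $D=N-B$. As $s^k=2N(s)$, equation \eqref{eqMerge} becomes
\begin{equation}\label{eqFirst}
[k]\,D(s)+A(s)=\eta_k[j],\qquad 1\le j<k.
\end{equation}
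Regard $[k]$ and $[j]$ as polynomials in $x$. Modulo $(2,x^k)$ we have
\[
A\equiv[k],\qquad(1+x)[k]\equiv1,\qquad(1+x)[j]\equiv1+x^j .
\]
Apply \eqref{eqEven} to \eqref{eqFirst} and multiply by $1+x$. This gives $D\equiv x^j$. In particular $\omega\ne w$.

Let $b$ be the first position at which these two words differ. Up to time $b$ the orbits of $1$ at the parameters $\tau_k<2$ and $2$ follow the same increasing branches, so $z_b<\zeta_b$. Therefore $w_b=R$ and $\omega_b\ne R$. Thus $D$ has degree $k-b$ and an odd leading coefficient, so $j=k-b$. Moreover $\eta_i=1$ for $i<b$. We can therefore write
\[
D=x^j+2E,\qquad A=[k]-2\Omega,\qquad\deg E\le j,\quad\deg\Omega<j,
\]
with integer polynomials $E$ and $\Omega$. Substitute these in \eqref{eqFirst}, use
\[
s^j[k]=[k]-[j]+s^k[j]=[k]-[j]+2N(s)[j],
\]
and divide by $2$. With $\gamma=(1+\eta_k)/2$, the result is
\[
[k]\big(1+E(s)\big)+\big(N(s)-\gamma\big)[j]-\Omega(s)=0 .
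\]
Apply \eqref{eqEven} a second time and multiply by $1+x$, to obtain
\[
1+E+(N+\gamma)(1+x^j)+(1+x)\,\Omega\equiv0\pmod{(2,x^k)}.
\]
In degrees strictly between $j$ and $k$, only $N(x)(1+x^j)$ contributes. Hence $w_i=w_{i+j}$ for $1\le i<b$.

So $\zeta_1$ and $\zeta_{1+j}$ follow the same increasing branches for $b-1$ steps. They arrive at $\zeta_b\in R$ and $\zeta_k\in L$, respectively. It follows that $\zeta_{1+j}<\zeta_1=2-s$. This contradicts the invariance of $[2-s,2]$ under $F_2$.
\qed

\begin{theorem}\label{thmMain}
Let $1<s\le3$. Hyperbolic maps are dense in the isentrope $\cI^+(s)$ if and only if
\[
s^n=2\,(s^{n-1}+\dots+s+1)\quad\text{for some } n\ge1 .
\]
\end{theorem}

\begin{proof}
The condition is sufficient by Theorem~\ref{thmDense}. Conversely, assume that hyperbolic maps are dense in $\cI^+(s)$. This isentrope is nonempty, by Theorem~\ref{thmKnown}(3) if $s<3$, and because it contains $4x^3-3x$ if $s=3$. So it contains a hyperbolic map, and $s$ is an algebraic integer by Lemma~\ref{lemBasin}(3). The same lemma excludes $s=3$, where $\Delta=\{2\}$ and the critical values are the fixed points $p_\pm$.

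By Proposition~\ref{propObs}, no parameter is obstructed. Lemmas~\ref{lemTent1} and \ref{lemTent2} then exclude $s<2$. If $s=2$, then $s=s_1$. If $2<s<3$, then $s$ is not a unit by Lemmas~\ref{lemUnit1} and \ref{lemUnit2}, and Lemma~\ref{lemNonunit} shows that $s=s_n$ for some $n$.
\end{proof}

\end{document}
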